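# The I/O complexity of uniform loop programs, with and without recomputation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elango, Rastello, Pouchet, Ramanujam and Sadayappan gave a static analysis that produces I/O lower bounds for affine programs when recomputation is forbidden. They asked when such bounds are tight, when recomputation helps, and what the leading constants are. We determine the order of the I/O complexity per iteration, with and without recomputation, for every system of uniform recurrences with affine reads of input arrays. This gives a decidable necessary and sufficient condition for recomputation to help. For a family of planar stencils that includes the binomial graph and Jacobi-1D, we also determine the leading constant without recomputation. Finally, we show that no effective classification exists for all affine programs.

## 1. Introduction

### 1.1 The model

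We use the red-blue pebble game of Hong and Kung [2], with the flexible labelling of [1]. A *CDAG* is a finite DAG with designated inputs, which have no predecessors, and designated outputs. Vertices other than inputs are *operations*. Inputs start with blue pebbles, and at most $S$ vertices may be red at once. There are four moves:

- *load:* make a blue vertex also red;
- *store:* make a red vertex also blue;
- *compute:* make an operation red if all its predecessors are red;
- *delete* a red pebble.

A calculation must compute every operation and leave every output blue. Let $Q^{\rm re}$ be the least possible number of loads and stores. Let $Q^{\rm nr}$ be the same minimum when each operation is computed only once. Allowing pebbles to slide, as in [1], changes $S$ by at most one.

### 1.2 Previous results

Hong and Kung [2] proved tight orders for particular graphs, including matrix multiplication and grids. Christ et al. [3] derived lower bounds for loop nests from Brascamp–Lieb inequalities. Demmel and Rusciano [4] showed that these bounds are attained when there are no data dependences.

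Elango et al. [1] incorporated dependences by projecting along directed circuits and broadcast paths. Olivry et al. [5] added explicit constants and wavefront bounds. Eyraud-Dubois et al. [6] improved the bounds for "hourglass" patterns. These three analyses forbid recomputation and have no general guarantee of tightness. IOOpt [7] complements them with upper bounds from tilings.

Kwasniewski et al. [8] allow recomputation, but obtain their tilings after relaxing loop-carried dependences. Another general lower-bound method with recomputation is given in [9]. De Stefani and Gupta [10] note that we are still far from characterizing the CDAGs on which recomputation helps.

For leading constants, Ranjan, Savage and Zubair [11] determined $Q^{\rm nr}$ for the binomial (pyramid) graph within a factor $4/3$. For Jacobi-1D with $n$ points and $T$ steps, [8] reports the lower bound $2nT/S$.

### 1.3 Uniform programs

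A *uniform program* in dimension $d$ is a system of uniform recurrences [12] together with affine reads. It consists of:

- a finite directed multigraph $G$, with loops allowed, whose nodes are *statements*;
- a shift $\delta(e)\in\mathbb Z^d$ on each arc $e$;
- for each statement, finitely many reads $A[Mx+m]$, where $A$ is an input array and $M,m$ are integral.

The shift of a walk is the sum of its arc shifts, with arcs traversed backwards counted negatively. We assume that no nonempty closed directed walk has shift zero.

A finite domain $D\subset\mathbb Z^d$ defines a CDAG with an operation $(v,x)$ for each statement $v$ and each $x\in D$. Its predecessors are the array elements it reads and the vertices $(u,x-\delta(e))$ for arcs $e:u\to v$. Array elements and vertices $(u,y)$ with $y\notin D$ are inputs. An operation $(u,x)$ is an output if $x+\delta(e)\notin D$ for some arc $e$ leaving $u$.

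Call $D$ *$N$-thick* if $D=P\cap\mathbb Z^d$, where $P$ is compact, convex and contains a ball of radius $N$.

For a set $B$ of statements, consider the subgraph induced by $B$ and define:

- $W_{\rm dir}(B)\subseteq\mathbb Q^d$, the span of the shifts of its directed cycles;
- $W_{\rm und}(B)$, the span of the shifts of its closed walks, with arcs usable in either direction;
- $\mathcal K(B)$, the family consisting of $\mathbb Q^d$ and the kernels $\ker M$ of its reads.

Call $B$ *reversing* if the shifts of some nonempty family of its directed cycles have a vanishing combination with positive integer coefficients.

For a subspace $W$ and such a family $\mathcal K$, put
$$
\kappa(W,\mathcal K)=\min\{\mathbb E\dim H:\ H\supseteq W,\ \ \mathbb E\dim(H\cap K)\ge1\ \text{ for all }K\in\mathcal K\}. \tag{1}
$$
Here $H$ is a random subspace of $\mathbb Q^d$ with finitely many values. Only finitely many vectors $(\dim H,(\dim(H\cap K))_K)$ occur, so (1) is a finite linear program. If $\{0\}\in\mathcal K$, its value is $\infty$. Otherwise it is a rational number in $[1,d]$.

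Let $\mathrm{anc}(v)$ be the set of statements from which $v$ is reachable, including $v$. The two invariants of a program are as follows.

- $\kappa^{\rm nr}=\infty$ if some **weakly** connected component is reversing. Otherwise $\kappa^{\rm nr}$ is the maximum of $\kappa(W_{\rm und}(B),\mathcal K(B))$ over weak components $B$.
- $\kappa^{\rm re}=\infty$ if some **strongly** connected component is reversing. Otherwise $\kappa^{\rm re}$ is the maximum of $\kappa(W_{\rm dir}(B),\mathcal K(B))$ over the sets $B=\mathrm{anc}(v)$.

### 1.4 New results

All implicit constants depend only on the program.

**Theorem 1.** The invariants $\kappa^{\rm re}\le\kappa^{\rm nr}$ are computable. For every uniform program there is a constant $C$ such that the following holds for $*\in\{\mathrm{nr},\mathrm{re}\}$, all $S,N\ge C$, and all $N$-thick domains $D$.

(a) If $\kappa^*>1$, put $\alpha=1/(\kappa^*-1)$, with $\alpha=0$ when $\kappa^*=\infty$. Then, for $N\ge CS^{\max(1,\alpha)}$,
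$$Q^*=\Theta\big(|D|/S^{\alpha}\big).$$

(b) If $\kappa^*=1$, then $Q^*=O(|D|/N)$.

Thus, as $N\to\infty$, **recomputation lowers the I/O per iteration by more than a constant factor if and only if $\kappa^{\rm re}<\kappa^{\rm nr}$.** For uniform programs this answers the questions on tightness and recomputation in [1, §7]. It also extends the attainability theorem of [4] to programs with dependences.

The table gives examples on cubes of side $N$. The $e_i$ are unit vectors.

| Program | $Q^{\rm nr}$ | $Q^{\rm re}$ |
|---|---|---|
| $C(x)\leftarrow C(x-e_4),a[x_1,x_4],b[x_2,x_4],c[x_3,x_4]$ | $N^4/S^{2/3}$ | $N^4/S^{2/3}$ |
| $A(x)\leftarrow A(x-e_1),A(x-e_2)$; $B(x)\leftarrow B(x-e_1),A(x),A(x-e_3)$ | $N^3/\sqrt S$ | $N^3/S$ |
| $A(x)\leftarrow A(x-e_1),A(x-e_2)$; $B(x)\leftarrow B(x+e_1),B(x+e_2),A(x)$ | $N^2$ | $N^2/S$ |
| $A(x)\leftarrow A(x-e_2),B(x-e_1)$; $B(x)\leftarrow B(x+e_2),A(x)$ | $N^2$ | $N^2$ |

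In the last three rows, the circuit projections of [1] give only $N^3/S$, $N^2/S$ and $N^2/S$ for $Q^{\rm nr}$. The second CDAG has sets of $\Theta(S^2)$ operations with $O(S)$ external predecessors. So no estimate of the largest such set in that CDAG gives the correct order.

For the next result, let $p,q\in\mathbb Z^2$ be independent. Put $\Pi=\{ap+bq:0\le a,b\le1\}$ and $\Delta=|\det(p,q)|$. A *full planar stencil* has one statement and no reads. Its shifts are all the nonzero lattice points of $\Pi$, except possibly $p+q$.

**Theorem 2.** For every full planar stencil there is a constant $C$ such that, for $S,N\ge C$ and $N$-thick $D$:

(a) Every calculation, even with recomputation, makes at least $\Delta|D|/(S-1)$ loads.

(b) Every calculation without recomputation makes at least $(1-C/N)\Delta|D|/(S+C)$ stores.

(c) Some calculation without recomputation makes at most $\Delta|D|/(S-C)+C|D|/N$ loads, and at most that many stores.

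Hence $Q^{\rm nr}=(2+o(1))\Delta|D|/S$ as $S\to\infty$ and $N/S\to\infty$.

The binomial graph with $n$ leaves has $\Delta=1$ and $|D|\sim n^2/2$. So $Q^{\rm nr}\sim n^2/S$, which closes the gap in [11]. (Our output convention changes its cost by only $O(n)$.) For $T$ sweeps of three-point Jacobi, take $p=(1,1)$ and $q=(1,-1)$. Then $Q^{\rm nr}\sim4nT/S$, and the loads alone cost at least $2nT/S$ even with recomputation.

The last result concerns general affine programs, with affine loop bounds, guards and subscripts, and one size parameter $N$.

**Theorem 3.** Fix $S\ge5$ and $k\ge1$. In each of the following pairs, no algorithm distinguishes the two cases, even under the promise that one of them holds for all large $N$.

(a) $Q^{\rm nr}\le N+1$, versus $Q^{\rm re}\ge N^k(N-S)$, for programs with $\Theta(N^{k+4})$ operations.

(b) $Q^{\rm nr}\le2$, versus $Q^{\rm re}\le2$ and $Q^{\rm nr}\ge N-S$.

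Theorem 1 covers a subclass of the affine programs considered in [1]. Theorem 3 shows that any effective tight classification needs some restriction.

**Ideas used.** We use segments from [2], projections along circuits from [1], convexity as in [6], and wavefronts as in [13]. The upper bound combines flag-shaped tiles [4], dependence-respecting tiling [14], and the standard techniques of retiming and checkpointing. Lemma 4 uses the Harder–Narasimhan maximal-slope construction. Lemma 5 is a form of the discrete Brascamp–Lieb bound [3], proved by the entropy method. A related undecidability result, on whether parametric recurrences are computable, is in [16].

## 2. Flags

For a complete flag $0=F_0\subset\dots\subset F_d=\mathbb Q^d$ and a subspace $K$, write
$$J(K)=\{i:K\cap F_i\ne K\cap F_{i-1}\}.$$

**Lemma 4.** Let $g$ be a monotone function on subspaces that takes finitely many values and satisfies $g(0)=0$ and
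$$g(K)+g(K')\le g(K\cap K')+g(K+K'). \tag{2}$$
Suppose $g\ge1$ on $\mathcal K$ and on a family of lines spanning $W$. Put $r=\dim W$. Then there are a complete flag and numbers $1\ge a_1\ge\dots\ge a_d\ge0$ such that
$$F_r=W,\qquad a_i=1\ \ (i\le r),\qquad \sum_{i\in J(K)}a_i\ge1\ \ (K\in\mathcal K), \tag{3}$$
and $\kappa(W,\mathcal K)\le\sum_i a_i\le g(\mathbb Q^d)$.

*Proof.* Start with $H_0=0$. Until $\mathbb Q^d$ is reached, choose $H_j\supsetneq H_{j-1}$ to maximize
$$\mu_j=\frac{g(H_j)-g(H_{j-1})}{\dim H_j-\dim H_{j-1}}.$$
The slopes are nonnegative. They are nonincreasing because $H_{j+1}$ was a candidate at step $j$. Refine this chain to a complete flag, and put $\nu_i=\mu_j$ when $H_{j-1}\subsetneq F_i\subseteq H_j$. Then $\sum_i\nu_i=g(\mathbb Q^d)$.

For any $K$, inequality (2) and maximality give
$$
\begin{aligned}
g(K\cap H_j)-g(K\cap H_{j-1})&\le g((K\cap H_j)+H_{j-1})-g(H_{j-1})\\
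&\le\mu_j\big(\dim(K\cap H_j)-\dim(K\cap H_{j-1})\big).
\end{aligned}
$$
Summing over $j$ gives $g(K)\le\sum_{i\in J(K)}\nu_i$. Put $a_i=\min(1,\nu_i)$. Then $g(K)\ge1$ implies $\sum_{i\in J(K)}a_i\ge1$.

Let $s$ be the number of indices with $a_i=1$. Every line with $g\ge1$ lies in $F_s$, so $W\subseteq F_s$. Replace the flag inside $F_s$ by one passing through $W$. This changes none of the sums $\sum_{i\in J(K)}a_i$, and (3) follows.

Finally, take $t$ uniform in $(0,1]$ and $H=F_{|\{i:a_i\ge t\}|}$. By (3), $H$ is feasible in (1), and $\mathbb E\dim H=\sum_i a_i$. ∎

If $H$ is optimal in (1), then $g(K)=\mathbb E\dim(H\cap K)$ satisfies the hypotheses. So **whenever $\kappa(W,\mathcal K)$ is finite, there is a flag satisfying (3) with $\sum_i a_i=\kappa(W,\mathcal K)$.**

The same argument applies when $H$ is a random real subspace and $K$ is replaced by its real span. Thus (1) has the same value over $\mathbb R$ as over $\mathbb Q$. Over $\mathbb R$, Tarski's decision procedure determines which dimension vectors occur. This proves the computability claim in Theorem 1.

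**Lemma 5.** Let $\kappa=\kappa(W,\mathcal K)>1$. Suppose a finite set $E\subset\mathbb Z^d$ meets at most $m$ cosets of each $K\in\mathcal K$, and at most $m$ cosets of each line in a family spanning $W$. Then $|E|\le m^{1+1/(\kappa-1)}$.

*Proof.* We may assume $|E|>m$. Let $Y$ be uniform on $E$, and let $h(K)$ be the entropy of $Y\bmod K$. The pair $(Y\bmod K,\,Y\bmod K')$ determines $Y\bmod(K\cap K')$, and each member determines $Y\bmod(K+K')$. Submodularity of entropy therefore gives
$$h(K)+h(K')\ge h(K\cap K')+h(K+K').$$
So $g(K)=(\log|E|-h(K))/\log(|E|/m)$ satisfies (2). It takes finitely many values because $E$ has finitely many partitions. It is at least 1 on the required subspaces, since $h\le\log m$ there. Lemma 4 gives $\kappa\le\log|E|/\log(|E|/m)$, which rearranges to the claim. ∎

## 3. The lower bounds in Theorem 1

Take the centre of the ball in $P$ as the origin for dilations. For $0\le t\le1$, the $tN$-neighbourhood of $(1-t)P$ lies in $P$. For $t\ge0$, the $tN$-neighbourhood of $P$ lies in $(1+t)P$. Comparing volumes gives three facts for large $N$:

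- The *core* $D_0$, consisting of the lattice points whose $N/2$-ball lies in $P$, has $\Theta(|D|)$ points. It is the set of lattice points of a convex set.
- Only $O(|D|/N)$ lattice points lie within a constant distance of $\partial P$.
- An $O(N)$-neighbourhood of $P$ has volume $O(|D|)$.

Cut a calculation of cost $Q$ into at most $Q/S+1$ segments, each with at most $S$ loads and stores. For one segment, define:

- $U$, the operations first computed in it;
- $X$, the vertices that are red at its start or loaded during it;
- $X'$, the set $X$ together with the vertices that are red at its end or stored during it.

Then $|X|\le2S$ and $|X'|\le4S$. We use three standard facts.

**(F1)** Every directed path from an input to $U$ meets $X$. Indeed, a vertex outside $X$ that is red during the segment was computed during it. It is therefore not an input, and its predecessors were also red during the segment.

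**(F2)** Every directed path between two vertices of $U$ lies in $U$, because first computations occur in topological order.

**(F3)** Without recomputation, $X'$ contains every output in $U$, and an endpoint of every edge with exactly one endpoint in $U$. An outside operand must be in $X$, and a value needed after the segment must remain red or be stored.

### 3.1 Projections

**Lemma 6.** Fix a statement $v$ and put $E=\{x:(v,x)\in U\}$.

(a) $E$ meets $O(S)$ cosets of each $K\in\mathcal K(\mathrm{anc}(v))$. It also meets $O(S)$ cosets of $\mathbb Qc$, where $c\ne0$ is the shift of any fixed closed directed walk in $\mathrm{anc}(v)$.

(b) Without recomputation, the same holds for the whole weak component of $v$, and for closed walks that may use arcs in either direction.

*Proof.* (a) Fix a directed path from the closed walk to $v$. For $x\in E$, start at $(v,x)$, follow this path backwards, and then go backwards around the closed walk repeatedly. Since $c\ne0$, we eventually reach an input. By (F1), we meet $X$ on the way.

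Every vertex visited has the form $(u,x+f+kc)$, where $k\in\mathbb Z$ and $f$ belongs to a fixed finite set. So each vertex of $X$ accounts for $O(1)$ cosets $x+\mathbb Qc$.

For a read $A[Mx+m]$, follow a fixed path backwards to the reading statement and then to the array element, stopping earlier if an input is reached. Each vertex visited determines $Mx$ up to $O(1)$ possibilities. Apply (F1) again. The case $K=\mathbb Q^d$ is trivial.

(b) Use the same construction with arcs traversed in either direction. Eventually a step leaves $U$. Either this step is an edge of the CDAG, or it is a forward step out of $D$, in which case it starts at an output. In both cases we meet $X'$ by (F3). The counting is unchanged. ∎

Suppose that no component of the type relevant to the game is reversing. Choose $B$ attaining $\kappa^*>1$. In the game nr, take any $v\in B$. In the game re, take $v$ with $B=\mathrm{anc}(v)$.

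By Lemmas 5 and 6, each segment first computes $O(S^{1+\alpha})$ instances of $v$. Hence
$$Q\ge\Omega(|D|/S^\alpha)-S. \tag{4}$$
The hypothesis on $N$ absorbs the last term. For $d\ge2$ we have $|D|=\Omega(N^2)$ and $N^2\ge C^2S^{1+\alpha}$. For $d=1$ we have $\alpha=0$ and $N\ge CS$.

It remains to prove $Q=\Omega(|D|)$ in the two reversing cases.

### 3.2 A reversing strong component, with recomputation

Choose cycles $\gamma_i$ in the component, with shifts $c_i$, and positive integers $n_i$ with $\sum n_ic_i=0$. Let $\omega$ be a nonempty closed directed walk, based at $v$, that visits every statement of the component. Its shift $w$ is nonzero.

Insert $mn_i$ copies of each $\gamma_i$ into $\omega$. The resulting walk $\omega_m$ still has shift $w$, and its length is between $m$ and $O(m)$. We take $m=C_2S$, with $C_2$ chosen below. If $N/S$ is large enough, following $\omega_m$ or $\omega$ from a core point stays inside $D$.

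Subdivide the segments so that each has $|U|\le m$. This adds at most $|G||D|/m$ segments, where $|G|$ is the number of statements.

In one segment, $E\cap D_0$ cannot contain both $x$ and $x+kw$ with $k$ a positive integer. Otherwise, following $\omega_m$ and then $k-1$ copies of $\omega$ gives a path with more than $m$ vertices. By (F2), all of them lie in $U$, a contradiction.

Each line parallel to $w$ therefore contains $O(1)$ points of $E\cap D_0$. Lemma 6(a), applied to $\omega$, gives $|E\cap D_0|\le C_1S$, with $C_1$ independent of $m$. Consequently
$$|D_0|\le C_1S\big(Q/S+1+|G||D|/m\big).$$
Choosing $C_2$ large gives $Q\ge\Omega(|D|)-S$, as required.

### 3.3 A reversing weak component, without recomputation

Take a minimal family of cycles whose shifts have a vanishing positive combination. By Carathéodory's theorem, these shifts are the vertices of a simplex with $0$ in its relative interior. Repeating the cycles, we get closed directed walks at statements $v_0,\dots,v_\ell$, with $\ell\ge1$, whose shifts satisfy
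$$c_0+c_1+\dots+c_\ell=0,\qquad c_1,\dots,c_\ell\ \text{linearly independent}.$$
Fix an undirected path from $v_0$ to each $v_j$, with shift $t_j$, where $t_0=0$.

Let $n=C_3S$, with $C_3$ a large even constant. For $z\in D_0$, define a *patch* by
$$z(a)=z+\sum_{j=1}^{\ell}a_jc_j,\qquad a\in\{0,\dots,2n-1\}^\ell.$$
If $N/S$ is large enough, all the paths used below stay inside $D$.

Put $A=\{0,\dots,n-1\}^\ell$. Stop the calculation when exactly half of the vertices $(v_0,z(a))$ with $a\in A$ have been computed. Let $f_j(a)\in\{0,1\}$ indicate whether $(v_j,z(a)+t_j)$ has been computed. The closed walks imply that:

- $f_j$ is nonincreasing in coordinate $j$, for $j\ge1$;
- $f_0$ is nondecreasing in the direction $(1,\dots,1)$.

Call $a$ *mixed* if $f_0(a),\dots,f_\ell(a)$ are not all equal. Choose $a,a'\in A$ independently and uniformly, and put
$$b^j=(a'_1,\dots,a'_j,\ a_{j+1}+n,\dots,a_\ell+n),\qquad0\le j\le\ell.$$
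If no $b^j$ is mixed, the monotonicity properties give
$$f_0(a)\le f_0(b^0)\le f_0(b^1)\le\dots\le f_0(b^\ell)=f_0(a').$$
But $f_0(a)>f_0(a')$ has probability $1/4$. The points $b^j$ are uniform on disjoint boxes of size $n^\ell$. So there are at least $n^\ell/4$ mixed points.

At a mixed point, one of the fixed undirected paths joins a computed operation to an uncomputed one. Hence a computed vertex with an uncomputed successor lies within constant distance of $z(a)$.

There are thus $\Omega(n^\ell)$ such vertices near the patch. At most $S$ of them are red, and all the others must be loaded later. For large $C_3$, every patch therefore has $\Omega(n^\ell)$ vertices near it that are loaded at some time.

A given vertex is near $O(n^\ell)$ patches. Summing over $z\in D_0$ gives $Q=\Omega(|D|)$. This completes the lower bounds.

## 4. The upper bounds in Theorem 1

If $\kappa^*=\infty$, load the operands of each operation, compute it and store it. This costs $O(|D|)$. The other cases follow from the next proposition. Take $R=(S/C')^\alpha$ for a large constant $C'$ when $\kappa^*>1$, and $R=N$ when $\kappa^*=1$.

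**Proposition 7.** If $\kappa^*<\infty$ and $1\le R\le N$, there is a calculation in game $*$ with $O(R^{\kappa^*-1})$ red pebbles and cost $O(|D|/R)$.

*Proof.* A *block* is a weak component in the game nr, and a strong component in the game re. No block is reversing. The calculation has one phase per block, in topological order.

Consider the phase of a block $\Gamma_0$. Let $\Gamma_1,\dots,\Gamma_h$ be the other blocks from which it is reachable. Number them so that arcs between blocks go from larger to smaller indices. In the game nr we have $h=0$.

Put $B=\bigcup_j\Gamma_j$. Let $W=W_{\rm und}(B)$ in the game nr, and $W=W_{\rm dir}(B)$ in the game re. In both cases, $W$ contains the shift of every closed undirected walk inside one block. For a strong component, replace each backward arc by a directed path. This changes the shift by that of a closed directed walk.

Put $\sigma=\kappa(W,\mathcal K(B))\le\kappa^*$, and take a flag satisfying (3) with $\sum a_i=\sigma$.

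**Step 1: coordinates.** By Gordan's theorem, for each block the linear forms on $W$ that are positive on all its cycle shifts form a nonempty open set. Choose a rational basis $\lambda_1,\dots,\lambda_r$ of $W^*$ from the set belonging to $\Gamma_0$.

Extend its dual basis to a basis $b_1,\dots,b_d$ with $F_i=\mathrm{span}(b_1,\dots,b_i)$. This may require changing the flag inside $W$, which preserves (3). Let $\lambda_1,\dots,\lambda_d$ denote the coordinates in this basis.

Give $(u,x)$ the *position* $x+t(u)$. We can choose the constant vectors $t(u)$ so that:

- **(P1)** along an edge inside a block, the change of position lies in $W$;
- **(P2)** along an edge inside $\Gamma_0$, no coordinate of the position decreases.

For (P1), make the change zero on an undirected spanning tree of each block. For (P2), note that for $i\le r$ the changes in $\lambda_i$ define arc weights on $\Gamma_0$ with no negative cycle. Shortest-path potentials make all these weights nonnegative. Adding the potentials to $t(u)$ in direction $b_i$ preserves (P1).

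**Step 2: bricks.** Partition space into half-open *bricks* with side $R^{a_i}$ in coordinate $\lambda_i$. Each brick has volume $\Theta(R^\sigma)$ and diameter $O(N)$. So $O(|D|/R^\sigma)$ bricks contain positions of operations of $\Gamma_0$, and we use only those. Below, "near" means within a fixed constant distance.

**(P3)** If $K\in\mathcal K(B)$, or $K$ is a fixed line in $W$, then the lattice points near a brick meet $O(R^{\sigma-1})$ cosets of $K$.

To prove this, choose integer vectors $k_i\in(K\cap F_i)\setminus F_{i-1}$ for $i\in J(K)$. The sums $\sum n_ik_i$ with integers $0\le n_i<R^{a_i}$ are distinct. By (3), there are at least $R$ of them. Their $j$th coordinates are $O(R^{a_j})$, because only indices $i\ge j$ contribute.

Each coset in question therefore has at least $R$ lattice points in a constant dilate of the brick. That dilate has $O(R^\sigma)$ lattice points, which proves (P3).

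**(P4)** The operations of each block have a topological order, called its *sweep*, with the following property. At any point of the sweep, only $O(R^{\sigma-1})$ swept vertices near a given brick have an unswept successor in the block.

If $W=0$, group the vertices by position and order each group topologically. By (P1), only $O(1)$ vertices have unswept successors in the block.

If $W\ne0$, choose a linear form $\theta$ that is nonzero on $W$ and positive on the block's cycle shifts. Choose potentials $\phi(u)$ so that $\theta(x)+\phi(u)$ never decreases along its edges. Sort by this value, breaking ties topologically. The vertices to be counted have $\theta(x)$ in an interval of constant length. Fix a line in $W$ on which $\theta$ is nonzero. Each of its cosets contains $O(1)$ of these vertices, so (P3) gives (P4).

**Step 3: checkpoints.** Let the constant $\rho$ exceed all $\|t(u)\|$ and the lengths of all changes of position along edges within $B$. Let $P'$ be the convex set of points whose $(h+1)\rho$-ball lies in $P$.

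For a brick $T$, let $C_j$ be the set obtained by adding the closed ball of radius $j\rho$ to $T\cap P'$. It is convex. Let $V_j(T)$ be the vertices of $\Gamma_j$ with position in $C_j$. All of them are operations. Let $I(T)$ be the set of external predecessors of $\bigcup_jV_j(T)$. We claim that
$$|I(T)|=O(R^{\sigma-1}). \tag{5}$$

There are three kinds of predecessor to consider.

- Array elements are bounded by (P3).
- An edge from another block into $V_j(T)$ starts in some $V_{j'}(T)$ with $j'>j$. It contributes nothing to $I(T)$.
- An edge inside $\Gamma_j$ that enters $V_j(T)$ has a nonzero change of position $w\in W$, one of finitely many. By convexity of $C_j$, each line parallel to $w$ carries $O(1)$ such edges. Now (P3) applies.

This proves (5).

Call an operation of $\Gamma_0$ a *rim* operation if its position is outside $P'$. There are $O(|D|/N)$ of these. Over all phases, mark the outputs, the predecessors of rim operations, and all the sets $I(T)$. Store each marked operation when it is first computed. By (5) and the brick count, this takes $O(|D|/R)$ stores.

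**Step 4: the schedule.** Visit the bricks in lexicographic order. At brick $T$, load and keep every vertex of $I(T)$ that is not an instance of a statement in $\Gamma_0$. These are inputs, or were stored in earlier phases.

Any vertex of $V_j(T)$ with $j\ge1$ can now be recomputed without I/O, using $O(R^{\sigma-1})$ further pebbles. We show this by downward induction on $j$. Sweep $V_j(T)$ up to the required vertex, keeping a vertex red while it has an unswept successor in $V_j(T)$. Each operand is then already red or lies in some $V_{j'}(T)$ with $j'>j$. Obtain operands of the second kind recursively, one at a time. The recursion has depth at most $h$, so (P4) gives the pebble bound.

Now sweep the operations of $\Gamma_0$ positioned in $T$. Keep each one red while it has an uncomputed successor among them. By (P2), the resulting order on $\Gamma_0$ is topological. Obtain operands as follows, and release temporary operands after use.

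- For a rim operation, load its operands.
- For an operation in $V_0(T)$, operands in $V_0(T)$ are already red. Load those in $I(T)$ if necessary, and recompute those in $V_j(T)$ with $j\ge1$.

This uses $O(R^{\sigma-1})$ pebbles. Statement instances have bounded out-degree, so there are $O(|I(T)|)$ loads per brick and $O(1)$ per rim operation. The total is $O(|D|/R)$. When $h=0$, nothing is recomputed. ∎

This completes the proof of Theorem 1.

## 5. Proof of Theorem 2

Here we charge work to pairs of red pebbles instead of using segments.

A *crossing* is an ordered pair of lattice points $(u,u')$ with
$$u-u'=bq-ap,\qquad0<a,b\le1.$$
The possible differences form a fundamental domain for $\mathbb Z^2/(\mathbb Zp+\mathbb Zq)$. So each $u$ is the first member of exactly $\Delta$ crossings.

The vectors $(1-a)p+bq$ and $ap+(1-b)q$ are lattice points of $\Pi$ other than $0$ and $p+q$. They are therefore shifts, as are $p$ and $q$. Hence
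$$u\text{ and }u'\text{ are both operands of }u+p,\text{ and both operands of }u'+q, \tag{6}$$
whenever the respective vertex lies in $D$.

**(a) Loads.** Call a crossing *armed* if there are red vertices $y=u-ip$ and $y'=u'-jq$, for some integers $i,j\ge0$. In that case
$$y-y'=-(a+i)p+(b+j)q.$$
The signs show that $y\ne y'$ and determine which vertex is which. The two coefficients then determine $a,b,i,j$. So an unordered pair of red vertices arms at most one crossing.

A load therefore newly arms at most $S-1$ crossings. Computing a vertex $y$ newly arms none, because $y-p$ and $y-q$ were already red. Stores and deletions arm none.

Initially no crossing is armed. By (6), each of the $\Delta|D|$ crossings with $u+p\in D$ is armed at some time. This proves (a).

**(b) Stores.** Let $Z$ be the set of operations that are ever stored. It contains all outputs. At least
$$\Delta|D|-2\Delta|Z|-O(|D|/N)$$
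crossings have both $u$ and $u'$ in $D\setminus Z$. Fix one of them.

Let $z$ be the first vertex of $Z$ among $u+p,u+2p,\dots$, and let $z'$ be the first among $u'+q,u'+2q,\dots$. Both exist, since a chain can leave $D$ only from an output.

Suppose $z$ is computed no later than $z'$, and consider the moment just before $z$ is computed. By (6), $u'$ has been computed, whereas $z'$ has not. Let $y$ be the last computed vertex on the chain from $u'$ to $z'$. It is never stored and is still needed, so it is red. Charge the crossing to $(z,y)$. We have
$$z-y=(i-a)p+(b-j)q,\qquad i\ge1,\ j\ge0.$$
So $(z,y)$ determines the crossing. The difference $z-y$ has $p$-coordinate at least $0$ and $q$-coordinate at most $1$.

If $z'$ is computed first, make the symmetric charge. Again the charged pair determines the crossing. Its difference has $q$-coordinate at least $0$ and $p$-coordinate at most $1$.

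A pair can receive both kinds of charge only if its difference lies in $\Pi$. Each vertex of $Z$ is computed once, with at most $S$ vertices red at that moment. It therefore receives at most $S+O(1)$ charges. Thus
$$\Delta|D|-2\Delta|Z|-O(|D|/N)\le(S+O(1))|Z|,$$
which gives (b).

**(c) Upper bound.** We use the usual strip schedule. Write points as $\xi p+\eta q$, and cut the plane into half-open strips of integer height $L$ in $\eta$. Choose among the $L$ integer offsets so that at most $|D|/L$ points of $D$ lie in the top unit layers of the strips. Process the strips upwards, each in lexicographic order of $(\xi,\eta)$. This order is topological.

Store the top unit layer of each strip. While processing the next strip, load each needed vertex of that layer once, and keep it from its first use to its last. Only $O(1)$ of these are held at a time. Boundary inputs and outputs cost $O(|D|/N)$.

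Keep each vertex of the current strip red until its last use in that strip. Just before $(\xi_0,\eta_0)$ is computed, these vertices lie in the lexicographic interval
$$[(\xi_0-1,\eta_0-1),\ (\xi_0,\eta_0)).$$
Apart from $O(1)$ points, this interval contains one point of each chain $x+\mathbb Zp$ in the strip. There are $\Delta L$ such chains, so $\Delta L+O(1)$ pebbles suffice. Taking the largest admissible $L$ proves (c). ∎

## 6. Proof of Theorem 3

It is undecidable whether a deterministic two-counter machine halts when started with zero counters [15]. We may assume that it empties its counters before entering the state `halt`, which has no outgoing transition. Number its transitions $e=0,\dots,\beta-1$, where $\beta\ge2$. Transition $e$ tests the counters for zero or nonzero values and adds constants $i_e,j_e$ to them.

The following macro is an affine program. The finitely many states and transitions are unrolled, and $f,g$ are arbitrary operations.

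```
Wire(x):
  for 1<=h<=N, states s, 0<=a,b<=N:  Z[h,s,a,b] = 0
  Z[1,start,0,0] = f(x)
  for h = 1..N, 0<=a,b<=N, transitions e: s -> s':
    if e is enabled at (a,b) and the target is in range:
      Z[beta*h+e, s', a+i_e, b+j_e] = f(Z[h,s,a,b])
  w = 0
  for h = 1..N:  w = g(w, Z[h,halt,0,0])
  return w
```

The target cell determines $h$ and $e$, and hence the source cell. Also $\beta h+e>h$. So each cell is overwritten at most once, and before it is read. By determinism, each cell is read at most once.

The CDAG of the macro therefore consists of disjoint paths, some of which feed the chain of values of $w$. It has $\Theta(N^3)$ operations. Apart from access to $x$, it can be computed with three pebbles, no I/O and no recomputation.

The path starting at $x$ follows the run of the machine. If the machine halts, this path reaches $w$ for all large $N$. Otherwise it never does.

**(a)** Take inputs $A[1..N]$, output $y$, and the program

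```
y = 0
for i in [1..N]^k:  for j = 1..N:  y = g(y, Wire(A[j]))
```

If the machine does not halt, load each $A[j]$ once and compute all paths starting from it. The rest needs no loads and one store. So $Q^{\rm nr}\le N+1$.

If it halts and $N$ is large, cut the calculation after the first computation of the last value of $y$ in each round $i$. In each round, $N$ vertex-disjoint paths lead from the inputs to the $N$ new values of $y$. By the argument for (F1), each path contains a vertex that is red at the start of the round or loaded during it. Hence $Q^{\rm re}\ge N^k(N-S)$.

**(b)** Take input $A[0]$, output $y$, and the program

```
for j = 1..N:  A[j] = f(A[j-1])
y = 0
for j = 1..N:  y = g(y, Wire(A[N+1-j]))
```

If the machine does not halt, the chains $A$ and $y$ lie in different components of the CDAG. Computing these separately gives $Q^{\rm nr}\le2$.

Suppose it halts and $N$ is large. Keep $A[0]$ red and recompute each $A[j]$ when it is needed. Five pebbles suffice, so $Q^{\rm re}\le2$.

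Without recomputation, consider the moment when $A[N]$ is computed. All the $A[j]$ have been computed, but no update of $y$ has. Each of the $N$ disjoint paths from an $A[j]$ to its update of $y$ therefore contains a computed vertex that is still needed. At least $N-S$ of these must be loaded later, so $Q^{\rm nr}\ge N-S$.

Distinguishing the two cases in either part would decide the halting problem. ∎

## 7. What remains open

Theorem 1 assumes that all statements share one large convex domain and that boundary values are inputs. It does not cover thin domains or non-uniform dependences between computed values. As usual in the pebble game, repeated arithmetic is free.

Theorem 2 determines the leading constant for loads in both games, and for total I/O without recomputation. With recomputation, it places the constant for total I/O between $\Delta$ and $2\Delta$.
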